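\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\bM}{{\bf M}}
\newcommand{\rd}{\R^d}
\newcommand{\sph}{S^{d-1}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\llc}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}
\title{Generalized Gauss graphs and higher order rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

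\begin{abstract}
A generalized Gauss graph of any dimension and codimension is shown to lie over a $C^2$-rectifiable set if its boundary has finite mass, and even if the boundary is only continuous for the H\"older norm with exponent $1/2$. More generally, for $r$-fold Gauss graphs and H\"older exponent $\alpha$ we obtain rectifiability of class $C^\gamma$ with $\gamma=\min\{r+1,1/\alpha\}$, which is optimal for all $r$ and $\alpha$. Corresponding sharp results are proved for all strata of a Legendrian current and for horizontal currents in sub-Riemannian manifolds of any step. They rest on a theorem about almost straight curves in the carrier of a rectifiable current.
\end{abstract}

\maketitle

\section{Introduction}
The Gauss graph of an oriented $C^2$-submanifold of $\rd$ consists of its points, each paired with its tangent plane. Integration over this graph is a current from which the second fundamental form can be read off. Rectifiable currents with the same tangency property serve as surfaces with curvature in a weak sense. These are the generalized Gauss graphs of Anzellotti, Serapioni and Tamanini \cite{AST90} and, in codimension one, the Legendrian currents, which include the normal cycles of singular sets \cite{Za86,Fu94,RZ15}.

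Is the set underlying such a current covered, up to measure zero, by countably many $C^2$-submanifolds? This problem goes back to the work of Anzellotti and Serapioni \cite{AS94} on $C^k$-rectifiable sets. A positive answer for all rectifiable Legendrian currents was stated by Fu \cite{Fu98} (see also \cite{De03}) and later withdrawn \cite{Fu04}. Indeed, an approximately differentiable tangent plane does not force $C^2$-rectifiability \cite{Ko77,AS94}, so some hypothesis on the boundary of the current is needed. Delladio settled the case of one-dimensional integral currents \cite{De07a} and went on to higher order results for curves \cite{De07b,De08}. In higher dimensions he treated regular values of Lipschitz parametrizations \cite{De16} and graphs over sets of enhanced density \cite{De10}.

There is a parallel question in sub-Riemannian geometry: is a horizontal integral current rectifiable for the Carnot--Carath\'eodory distance? For Heisenberg groups this was proved by Orriols \cite{Or24} and by Franchi and Pansu \cite{FP25}. Earlier, Williams \cite{Wi12} had identified the normal metric currents of a Carnot group. Combined with Whitney's extension theorem, the Heisenberg result answers the question above for integral currents in codimension one, although we have not seen this consequence recorded. These results concern currents whose boundary has finite mass.

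We solve both problems in every dimension and codimension, and we determine how much regularity of the boundary is required on the H\"older scale. Say that $\partial T$ has order $\alpha\in(0,1)$ if it is continuous for the $C^\alpha$-norm of test forms. For an integral current this holds with every $\alpha$. We prove that an $r$-fold generalized Gauss graph with boundary of order $\alpha$ lies over a set which is rectifiable of class $C^\gamma$, where $\gamma=\min\{r+1,1/\alpha\}$ (Theorem~\ref{T-Gauss}). For Legendrian currents the same holds, with $r=1$, for the strata of all dimensions (Theorem~\ref{T-Leg}). In a sub-Riemannian manifold of step $s$, order $1/s$ implies intrinsic rectifiability (Theorem~\ref{T-CC}). Consequently, the identification of horizontal integral currents with metric ones extends from Heisenberg groups to every bracket generating distribution (Corollary~\ref{C-AK}). None of these exponents can be improved (Section~\ref{S-ex}). In particular, the assertion of \cite{Fu98} holds for all currents with boundary of order $\alpha$ if and only if $\alpha\leq 1/2$.

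The common source of these results is Theorem~\ref{T-curves}, in which no tangency condition appears. It says that the carrier of $T$ splits into pieces whose points can be joined by almost straight curves that hardly leave the carrier. To prove it, we fill the boundary of $T$ in a half-space (Section~\ref{S-fill}), slice down to dimension one, and decompose into curves. Slicing followed by decomposition is the technique by which Rataj and Z\"ahle \cite{RZ15} integrate a condition on tangent planes in their proof of Fu's uniqueness theorem. Here the curves of Smirnov \cite{Sm94} take the place of indecomposable components.

\section{Rectifiable currents}  \label{S-prel}
Our notation for currents follows \cite{Fe69}, except that real multiplicities and noncompact supports are allowed. Thus a {\it rectifiable $k$-current} in an open set $U\subset\R^N$, $k\geq1$, has the form
$$T=(\Ha^k\llc W)\,\theta\wedge\vec T,$$
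where $W$ is a countably $(\Ha^k,k)$-rectifiable Borel set, $\theta>0$ is locally integrable with respect to $\Ha^k\llc W$, and the unit $k$-vector field $\vec T$ orients $W$. The set $W$ is a {\it carrier} of $T$. It is determined up to an $\Ha^k$-null set.

We always take $W$ to be a countable disjoint union of Borel subsets $W_i$ of $k$-dimensional $C^1$-submanifolds $\Lambda_i$, and we put $\Tan(W,z):=\Tan(\Lambda_i,z)$ for $z\in W_i$. A condition imposed on almost all tangent planes may then be assumed to hold on all of $W$. For every Lipschitz curve $c$,
\begin{equation} \label{tangent}
c'(t)\in\Tan(W,c(t))\quad\text{for almost all $t$ with }c(t)\in W,
\end{equation}
as one sees at the density points of $c^{-1}(W_i)$. We denote by $\ell(c)$ the length of $c$ and by
$$\delta_W(c):=\int_{\{t:\,c(t)\notin W\}}|c'(t)|\,dt$$
the length it travels outside $W$. The letter $C$ stands for constants which may change from line to line.

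\begin{definition} \rm
Let $0<\alpha<1$. The boundary of a $k$-current $T$ in $U$ has {\it order $\alpha$} if for every compact $K\subset U$ there is a constant $C$ such that
\begin{equation} \label{order}
|\partial T(\phi)|\leq C\|\phi\|_\alpha,\qquad
\|\phi\|_\alpha:=\sup_z|\phi(z)|+\sup_{z\neq z'}\frac{|\phi(z)-\phi(z')|}{|z-z'|^\alpha},
\end{equation}
for all smooth $(k-1)$-forms $\phi$ supported in $K$.
\end{definition}

For currents of locally finite mass this property is preserved by restriction to open sets, by smooth diffeomorphisms, and by multiplication with smooth functions. It therefore makes sense on manifolds.

\begin{remark} \rm
A boundary of locally finite mass has order $\alpha$ for every $\alpha$. The condition weakens as $\alpha$ grows, and for $\alpha=1$ it would hold for every rectifiable current. Integration over a set $E\subset\R^k$ with ${\bf 1}_E\in W^{1-\alpha,1}(\R^k)$ gives a typical example. Such sets appear in the Frobenius theorems of Alberti, Massaccesi and Merlo \cite{AMM25}, where the threshold $1/2$ also occurs. For related classes of fractional currents see \cite{Zu19,Bo25}.
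\end{remark}

For non-integer $\gamma>1$ we write $C^\gamma$ for the class of maps whose derivatives of order $\lfloor\gamma\rfloor$ are locally H\"older continuous with exponent $\gamma-\lfloor\gamma\rfloor$. For integer $\gamma$ the symbol has its usual meaning. A set is {\it $C^\gamma$-rectifiable of dimension $m$} if $\Ha^m$-almost all of it is covered by countably many $m$-dimensional submanifolds of class $C^\gamma$.

We shall use two classical theorems. The first is Whitney's extension theorem, combined for $\beta=q+1$ with the Lusin approximation of $C^{q,1}$-maps by $C^{q+1}$-maps.

\begin{theorem}[{\cite[Chapter VI, Theorem 4]{St70}, \cite[\S3.1.15]{Fe69}}] \label{T-Wh}
Let $A\subset\R^m$ be compact, $q\geq1$ an integer and $q<\beta\leq q+1$. Suppose that the polynomial maps $P_a:\R^m\to\R^n$, $a\in A$, of degree at most $q$ satisfy
$$|D^iP_b(b)-D^iP_a(b)|\leq C|a-b|^{\beta-i},\quad a,b\in A,\ 0\leq i\leq q.$$
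Then almost all of $A$ is covered by countably many Borel sets, on each of which $D^iP_a(a)=D^if(a)$, $0\leq i\leq q$, for some $f\in C^\beta(\R^m,\R^n)$.
\end{theorem}

\begin{theorem}[Smirnov {\cite[Theorems A and C]{Sm94}}, see also \cite{PS13}] \label{T-Sm}
For every compactly supported normal $1$-current $Y$ in a Euclidean space there is a finite Borel measure $\eta$ on the space of Lipschitz curves such that
$$Y=\int\cur{\sigma}\,d\eta(\sigma),\qquad \bM(Y)=\int\ell(\sigma)\,d\eta(\sigma).$$
\end{theorem}

The equality of masses excludes cancellation. Hence, with the curves parametrized by arc length,
\begin{equation} \label{nocancel}
\int g\,d\|Y\|=\int\int_0^{\ell(\sigma)}g(\sigma(t))\,dt\,d\eta(\sigma)
\end{equation}
for all Borel functions $g\geq0$, and $\eta$-almost every curve satisfies $\sigma'=\vec Y\circ\sigma$ almost everywhere.

\section{Filling the boundary in a half-space}  \label{S-fill}
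A current with boundary of order $\alpha$ need not be normal. We show that it is the part at height zero of a normal current in a half-space which has little mass at small positive heights. The construction is the extension by mollification familiar from trace theorems for weighted Sobolev spaces. Points of $\R^N\times\R$ are written as $(z,\tau)$.

\begin{proposition} \label{P-fill}
Let $T$ be a compactly supported $k$-current of finite mass in $\R^N$ with boundary of order $\alpha$. Then there is a compactly supported normal $k$-current $Z$ in $\R^N\times\R$, with support in $\{\tau\geq0\}$, such that
$$Z\llc\{\tau=0\}=T\times\cur{0},\qquad\int_{\{\tau>0\}}\tau^{\alpha-1}\,d\|Z\|<\infty.$$
\end{proposition}

\begin{proof}
Put $B=\partial T$. Since $B$ has compact support, \eqref{order} holds with one constant for all test forms. Choose $\psi\in C_c^\infty(\R^N)$ with integral $1$, let $h_v(\tau,z)=(z+\tau v,\tau)$, and define
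$$S:=\int_{\R^N}\psi(v)\,(h_v)_\#\big(\cur{0,1}\times B\big)\,dv.$$
This current has compact support and, by the homotopy formula,
\begin{equation} \label{bdS}
\partial S=(B*\psi)\times\cur{1}-B\times\cur{0}.
\end{equation}
Set $\psi^0=\psi$, $\psi^i(v)=v_i\psi(v)$ for $1\leq i\leq N$, and $\psi^i_\tau(v)=\tau^{-N}\psi^i(v/\tau)$. The convolutions $b_i(\cdot,\tau):=B*\psi^i_\tau$ are smooth $(k-1)$-vector fields. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$ and $e_0$ the vertical unit vector. For a $k$-form $\omega$ on $\R^N\times\R$, let $\omega_i(y,\tau)$ be the restriction to $\R^N$ of the contraction of $\omega(y,\tau)$ with $e_i$. Since $\partial_\tau h_v=e_0+\sum_{i=1}^N v_ie_i$,
\begin{equation} \label{Sform}
S(\omega)=\int_0^1\sum_{i=0}^N\int_{\R^N}\langle b_i(y,\tau),\omega_i(y,\tau)\rangle\,dy\,d\tau.
\end{equation}

We claim that
\begin{equation} \label{weighted}
\int_0^1\int_{\R^N}\tau^{\alpha-1}|b_i(y,\tau)|\,dy\,d\tau<\infty,\quad i=0,\dots,N.
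\end{equation}
Let $g:\R^N\times(0,1)\to\bw^{k-1}\R^N$ be smooth and compactly supported, with $|g|\leq1$. Then $\iint\tau^{\alpha-1}\langle b_i,g\rangle\,dy\,d\tau=B(\phi)$ for the test form
$$\phi(z)=\int_0^1\tau^{\alpha-1}\int_{\R^N}\psi^i_\tau(y-z)\,g(y,\tau)\,dy\,d\tau.$$
The inner integral is bounded by $C$, and its gradient in $z$ by $C/\tau$. Therefore $|\phi|\leq C/\alpha$ and
$$|\phi(z)-\phi(z')|\leq C\int_0^\infty\tau^{\alpha-1}\min\Big\{1,\frac{|z-z'|}{\tau}\Big\}\,d\tau
=\frac{C|z-z'|^\alpha}{\alpha(1-\alpha)}.$$
So $|B(\phi)|$ is bounded independently of $g$, which proves \eqref{weighted}.

By \eqref{Sform} and \eqref{weighted}, $S$ is given by a Lebesgue integrable $k$-vector field on $\R^N\times(0,1)$, and $\int\tau^{\alpha-1}\,d\|S\|<\infty$. By \eqref{bdS}, the current $Z:=T\times\cur{0}+S$ has boundary $(B*\psi)\times\cur{1}$, which has finite mass.
\end{proof}

\section{Curves in the carrier}  \label{S-curves}
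The following theorem is the basis of all our results.

\begin{theorem} \label{T-curves}
Let $T$ be a rectifiable $k$-current in $U\subset\R^N$ with carrier $W$ and boundary of order $\alpha$, and let $\eps>0$. Then $\Ha^k$-almost all of $W$ is covered by countably many compact sets $K\subset W$ such that any two points $z,z'\in K$ are joined by a Lipschitz curve $c$ with
\begin{equation} \label{goodcurve}
\ell(c)\leq(1+\eps)|z-z'|,\qquad\delta_W(c)\leq\eps|z-z'|^{1/\alpha}.
\end{equation}
\end{theorem}

The property passes to compact subsets of $K$. After subdividing, we may thus assume that all the curves belonging to one set $K$ stay in a small ball whose closure lies in $U$.

Slicing gives information in one direction at a time. The directions are combined by the next lemma, a metric variant of Stepanov's theorem on approximate partial derivatives (cf.\ \cite[\S3.1.4]{Fe69}).

\begin{lemma} \label{L-dir}
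Let $\varrho$ be a continuous pseudometric on $\R^k$, $E\subset\R^k$ a bounded Borel set and $0<L<L'$. Suppose that for each unit vector $e$, almost every $u\in E$ satisfies
\begin{equation} \label{dir}
\Le^1\{h\in[-r,r]:\,\varrho(u,u+he)>L|h|\}=o(r),\quad r\to0.
\end{equation}
Then almost all of $E$ is covered by countably many compact subsets on which $\varrho(u,v)\leq L'|u-v|$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$ put
$$G_j(u,r):=\{w\in[-r,r]^j\times\{0\}:\,\varrho(u,u+w)>jLr\}$$
and $m_j(u,r):=r^{-j}\Le^j(G_j(u,r))$. The functions $m_j$ are lower semicontinuous in $u$. Their suprema over small $r$ are therefore measurable, and Egorov's theorem can be applied to them.

We show by induction that $m_j(u,r)\to0$ as $r\to0$ for almost all $u\in E$. For $j=1$ this follows from \eqref{dir}. For $j>1$ it is enough to work in a compact set $E'\subset E$ on which $m_{j-1}\to0$ uniformly. By \eqref{dir} and the density theorem on lines, for almost every $u\in E'$ all $h\in[-r,r]$ outside a set of measure $o(r)$ satisfy $u+he_j\in E'$ and $\varrho(u,u+he_j)\leq Lr$. For such $h$ and $w\in[-r,r]^{j-1}\times\{0\}$, the relation $w+he_j\in G_j(u,r)$ implies $w\in G_{j-1}(u+he_j,r)$. Hence
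$$m_j(u,r)\leq o(1)+2\sup_{E'}m_{j-1}(\cdot,r)\to0.$$

Almost all of $E$ is now covered by countably many compact sets $A\subset E$ such that $m_k(u,r)<1/2$ for $u\in A$ and $0<r\leq\operatorname{diam}A$. If $u,v\in A$ and $r=|u-v|>0$, the cubes $u+[-r,r]^k$ and $v+[-r,r]^k$ overlap in measure at least $r^k$. So they have a common point outside both $u+G_k(u,r)$ and $v+G_k(v,r)$, and
\begin{equation} \label{rough}
\varrho(u,v)\leq2kL|u-v|,\quad u,v\in A.
\end{equation}

To improve the constant, choose $\eps\in(0,1)$ with $L(1+4k\eps)\leq L'$ and a finite $\eps$-net $D$ in the unit sphere. Let $A_n$ be the set of $u\in A$ such that for all $e\in D$ and $0<r\leq1/n$ there is $h\in[(1-\eps)r,r]$ with $u+he\in A$ and $\varrho(u,u+he)\leq Lh$. The sets $A_n$ are compact. By \eqref{dir} and the density theorem they cover almost all of $A$. Given $u,v\in A_n$ with $0<r=|u-v|\leq1/n$, take $e\in D$ within $\eps$ of $(v-u)/r$, and $h$ as above. Then $|u+he-v|\leq2\eps r$, and \eqref{rough} gives $\varrho(u,v)\leq Lr+4kL\eps r\leq L'r$. It remains to cover $A_n$ by compact subsets of diameter at most $1/n$.
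\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-curves}]
Multiplying $T$ by nonnegative smooth cutoff functions, we may assume that $U=\R^N$, that $T$ has compact support and that $W$ is bounded. Define
$$\rho(z,z'):=\inf\{\ell(c)+\delta_W(c)^\alpha:\,c\text{ is a Lipschitz curve from $z$ to $z'$}\}.$$
Since $t\mapsto t^\alpha$ is subadditive, $\rho$ is a metric. It is continuous because
$$|z-z'|\leq\rho(z,z')\leq|z-z'|+|z-z'|^\alpha.$$
Fix $L>1$. It suffices to cover almost all of $W$ by compact subsets on which $\rho(z,z')\leq L^2|z-z'|$. Indeed, two points of such a set are joined by a curve with $\ell(c)+\delta_W(c)^\alpha\leq L^3|z-z'|$. As $\ell(c)\geq|z-z'|$, this gives \eqref{goodcurve} when $L$ is close to $1$.

The carrier is covered by countably many graphs, each of which is parametrized in suitable orthonormal coordinates by a $C^1$-map $F(u)=(u,f(u))$, $u\in\R^k$, with $\Lip F<L$. Fix one of them and put
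$$E:=F^{-1}(W),\qquad\varrho(u,v):=\rho(F(u),F(v)).$$
Since $|u-v|\leq|F(u)-F(v)|$, Lemma~\ref{L-dir} with $L'=L^2$ reduces the theorem to \eqref{dir}. Fix a unit vector $e\in\R^k$ and suppose that \eqref{dir} fails at every point of a Borel set $B\subset E$ of positive measure.

Let $P:\R^N\times\R\to\R^k$ be the projection onto the first $k$ coordinates, and let $p=(p_1,\dots,p_{k-1})$ be $P$ followed by the orthogonal projection onto $e^\perp\cong\R^{k-1}$. With $Z$ from Proposition~\ref{P-fill}, consider the superposition of the slices of $Z$ by $p$,
$$Y:=Z\llc(dp_1\wedge\dots\wedge dp_{k-1})$$
(for $k=1$, $Y=Z$). This is a normal $1$-current with $\|Y\|\leq\|Z\|$ and $Y\llc dp_i=0$ for all $i$. Since $p$ has rank $k-1$ on the tangent planes of the graph, we have $\|Y\|(F(B)\times\{0\})>0$. By Theorem~\ref{T-Sm} and \eqref{nocancel} there is a curve $\sigma=(c,\tau)$ in $\R^N\times[0,\infty)$, parametrized by arc length, such that
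\begin{enumerate}
\item[(i)] $p\circ\sigma$ is constant;
\item[(ii)] $c(t)\in W$ for almost all $t$ with $\tau(t)=0$;
\item[(iii)] the function $g$, equal to $\tau^{\alpha-1}$ where $\tau>0$ and to $0$ elsewhere, is integrable;
\item[(iv)] the set $A:=\sigma^{-1}(F(B)\times\{0\})$ has positive measure.
\end{enumerate}
In fact, (i)--(iii) hold for $\eta$-almost every curve, and (iv) for a set of curves of positive measure.

Choose a density point $t_0\in A$ of $A$ which is a Lebesgue point of $g$ and at which $\sigma$ has a derivative of norm one. For $t$ near $t_0$, let $I$ be the interval with endpoints $t_0,t$ and put $\lambda:=\Le^1(I\cap\{\tau>0\})$. We have $\tau(t_0)=0$, $|\tau'|\leq1$, and $\tau'=0$ almost everywhere on $\{\tau=0\}$. Hence $\tau\leq\lambda$ on $I$. Since $\alpha<1$ and $g(t_0)=0$, it follows that
$$\lambda^\alpha\leq\int_Ig=o(|t-t_0|).$$
By (ii), $\delta_W(c|I)\leq\lambda$. Therefore
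\begin{equation} \label{along}
\rho(c(t_0),c(t))\leq|t-t_0|+o(|t-t_0|).
\end{equation}

By (i) we can write $P\sigma(t)=u+h(t)e$, where $u\in B$, $h$ is $1$-Lipschitz and $h(t_0)=0$. For $t\in A$ we have $\sigma(t)=(F(u+h(t)e),0)$. Differentiation along $A$ gives $1=|h'(t_0)|\,|DF(u)e|$, so $L|h'(t_0)|>1$. Together with \eqref{along} this yields
$$\varrho(u,u+h(t)e)\leq L|h(t)|\quad\text{for all $t\in A$ close to $t_0$}.$$
For small $r$, the image of $I_r:=[t_0-Lr,t_0+Lr]$ under $h$ contains $[-r,r]$, by the intermediate value theorem. The set in \eqref{dir} is thus contained in $h(I_r\setminus A)$, which has measure $o(r)$. This contradicts $u\in B$.
\end{proof}

\section{Generalized Gauss graphs}  \label{S-Gauss}
Fix $1\leq m<d$ and $r\geq1$. Put $V_0=\rd$ and $V_i=V_{i-1}\times\bw_mV_{i-1}$. A point of $V_r$ has the form $z=(x,\xi_1,\dots,\xi_r)$ with $\xi_i\in\bw_mV_{i-1}$. We denote by $\pi_i:V_r\to V_i$ the projections.

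\begin{definition} \rm
An {\it $r$-fold generalized Gauss graph} of dimension $m$ is a rectifiable $m$-current in $V_r$ such that, at almost every point $z$ of its carrier $W$, the $m$-vectors $\xi_i$ are simple and of unit length, and
\begin{equation} \label{GG}
\xi_i\wedge\pi_{i-1}v=0,\quad v\in\Tan(W,z),\ i=1,\dots,r.
\end{equation}
\end{definition}

The model is obtained from an oriented $C^{r+1}$-submanifold by passing $r$ times to the Gauss graph. The usual definitions \cite{AST90,De07a,De07b} also require an integral current and a compatibility of orientations. We need neither.

\begin{theorem} \label{T-Gauss}
Let $T$ be an $r$-fold generalized Gauss graph of dimension $m$ with carrier $W$ and boundary of order $\alpha$. Then $\pi_0(W)$ is $C^\gamma$-rectifiable of dimension $m$, where
$$\gamma=\min\{r+1,1/\alpha\}.$$
In particular, $\pi_0(W)$ is $C^{r+1}$-rectifiable if $\partial T$ has locally finite mass.
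\end{theorem}

We first prove a version in coordinates, which also applies to currents tangent to the Cartan distribution of a jet space. Let $M_i$ be the space of $i$-linear maps from $(\R^m)^i$ to $\R^n$, not necessarily symmetric, with $M_0=\R^n$.

\begin{proposition} \label{P-jets}
Let $T$ be a rectifiable $m$-current in $U\subset\R^N$ with carrier $W$ and boundary of order $\alpha$. Let $u:U\to\R^m$ and $p_i:U\to M_i$, $0\leq i\leq r$, be smooth maps such that
\begin{equation} \label{Cartan}
Dp_i(z)v=p_{i+1}(z)(Du(z)v,\,\cdot\,),\quad z\in W,\ v\in\Tan(W,z),\ 0\leq i<r.
\end{equation}
Let $W^*$ be the set of $z\in W$ at which $Du(z)$ is injective on $\Tan(W,z)$, and let $\gamma=\min\{r+1,1/\alpha\}$. Then almost all of $W^*$ is covered by countably many Borel sets, on each of which
$$p_i=D^if\circ u,\quad0\leq i<\gamma,$$
for some $f\in C^\gamma(\R^m,\R^n)$.
\end{proposition}

\begin{proof}
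For integers $1\leq q<\gamma$ we prove by induction that there is such a covering with $f\in C^\beta$, $\beta=\min\{q+1,\gamma\}$, and $p_i=D^if\circ u$ for $i\leq q$. The largest $q$ gives the proposition.

First, $p_0,\dots,p_q$ are symmetric almost everywhere on $W^*$. For $q=1$ there is nothing to show. For $q>1$, the previous step gives $p_i=D^if\circ u$, $i<q$, on each piece, with $f\in C^q$. The $C^1$-maps $p_{q-1}$ and $D^{q-1}f\circ u$ have the same tangential derivative almost everywhere on the piece. By \eqref{Cartan}, $p_q=D^qf\circ u$ at these points.

Consequently, almost all of $W^*$ is covered by compact sets $K$ of diameter at most $1$ on which $p_0,\dots,p_q$ are symmetric, $u$ is bi-Lipschitz, and \eqref{goodcurve} holds with $\eps=1$ and with curves in a fixed compact subset of $U$. For $z\in K$ let $P_{u(z)}$ be the polynomial map of degree at most $q$ whose $i$-th derivative at $u(z)$ is $p_i(z)$, $0\leq i\leq q$. Let $c:[0,\ell]\to U$ be a curve as in \eqref{goodcurve} from $z$ to $z'\in K$, parametrized by arc length, and put
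$$R_i(t):=p_i(c(t))-D^iP_{u(z)}(u(c(t))),\quad0\leq i\leq q.$$
These functions vanish at $0$ and are Lipschitz with a constant independent of $z,z'$. By \eqref{tangent} and \eqref{Cartan},
$$R_i'(t)=R_{i+1}(t)\big((u\circ c)'(t),\,\cdot\,\big),\quad i<q,$$
for almost all $t$ with $c(t)\in W$. Hence
$$\sup|R_q|\leq C\ell,\qquad\sup|R_i|\leq C\ell\sup|R_{i+1}|+C\delta_W(c),\quad i<q.$$
By descending induction on $i$,
$$|R_i(\ell)|\leq C\big(\ell^{q+1-i}+\delta_W(c)\big)\leq C|u(z)-u(z')|^{\beta-i}.$$
Theorem~\ref{T-Wh} with $A=u(K)$ completes the induction step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Gauss}]
By the area formula, the points $z\in W$ at which $\pi_0$ is not injective on $\Tan(W,z)$ project to an $\Ha^m$-null set. At every other point some choice $u=(u_1,\dots,u_m)$ of $m$ coordinates of $x$ is injective on $\Tan(W,z)$. Fix such a choice, regard $u$ as a linear map on each $V_i$, and let $W^*$ be the corresponding part of $W$. For $z\in W^*$, condition \eqref{GG} shows that $\pi_{i-1}\Tan(W,z)$ is the plane of $\xi_i$. So $W^*$ lies in the open set
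$$U:=\{z\in V_r:\,\langle\xi_i,du_1\wedge\dots\wedge du_m\rangle\neq0,\ i=1,\dots,r\}.$$
For $z\in U$ define linear maps $X_i(z):\R^m\to V_{i-1}$ by
$$X_i(z)e_a:=(-1)^{m-a}\,\frac{\xi_i\llc(du_1\wedge\dots\wedge\widehat{du_a}\wedge\dots\wedge du_m)}{\langle\xi_i,du_1\wedge\dots\wedge du_m\rangle}.$$
The map $X_i$ depends smoothly on $\xi_i$. If $\xi_i$ is simple, $X_i$ is the inverse of the restriction of $u$ to the plane of $\xi_i$. Thus on $W\cap U$ condition \eqref{GG} reads
\begin{equation} \label{GG2}
\pi_{i-1}v=X_i(z)u(v),\quad v\in\Tan(W,z).
\end{equation}
Let $p_0$ consist of the remaining $n=d-m$ coordinates of $x$, and define recursively
$$p_i(z)(a,\,\cdot\,):=Dp_{i-1}(\pi_{i-1}z)\,X_i(z)a,\quad a\in\R^m.$$
This makes sense because, inductively, $p_i$ is a smooth function of $\pi_iz$ alone. Now \eqref{GG2} implies \eqref{Cartan}. Proposition~\ref{P-jets}, applied to the restriction of $T$ to $U$, shows that $\pi_0$ maps almost all of $W^*$ into countably many graphs of $C^\gamma$-maps.
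\end{proof}

\section{Strata of Legendrian currents}  \label{S-Leg}
A rectifiable $(d-1)$-current in $\rd\times\rd$ with carrier $W\subset\rd\times\sph$ is {\it Legendrian} if
\begin{equation} \label{Leg}
n\cdot v=0\quad\text{whenever }(v,w)\in\Tan(W,(x,n)),
\end{equation}
for almost all $(x,n)\in W$. Up to the Hodge star, this is the case $r=1$, $m=d-1$ of the preceding section. A {\it Legendrian cycle} has, in addition, integer multiplicities and no boundary.

Much of the mass of such a current may lie over sets of lower dimension, such as the edges of a polytope, and Theorem~\ref{T-Gauss} does not see them. We therefore put $W_x:=\{n:\,(x,n)\in W\}$ and consider the strata
$$S_j:=\{x\in\rd:\,\Ha^{d-1-j}(W_x)>0\},\quad j=0,\dots,d-1.$$
The set $S_0$ is countable and $S_{d-1}=\pi_0(W)$. By \cite[\S2.10.25]{Fe69}, a change of carrier alters $S_j$ only by an $\Ha^j$-null set. The analogous strata are known to be $C^2$-rectifiable for convex sets \cite{Al94}, and for arbitrary closed sets when the normals are defined by touching balls \cite{MS19}. The normals of a general Legendrian current come with no such one-sided bound.

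\begin{theorem} \label{T-Leg}
Let $T$ be a Legendrian current with boundary of order $\alpha$, and let $\gamma=\min\{2,1/\alpha\}$. Then $S_j$ is $C^\gamma$-rectifiable of dimension $j$ for $1\leq j\leq d-1$.
\end{theorem}

\begin{proof}
Almost all of $W$ is covered by compact sets $K$ as in Theorem~\ref{T-curves}, each contained in a $C^1$-submanifold $\Lambda$ whose tangent planes satisfy \eqref{Leg} on $K$. It suffices to treat $S:=\{x:\,\Ha^{d-1-j}(K_x)>0\}$ for one such $K$. If $c(t)=(x(t),n(t))$ joins $z=(x,n)\in K$ to $z'=(x',n')\in K$ as in \eqref{goodcurve}, then
$$n\cdot(x'-x)=\int(n-n(t))\cdot\dot x(t)\,dt+\int n(t)\cdot\dot x(t)\,dt.$$
By \eqref{tangent} and \eqref{Leg} we obtain
\begin{equation} \label{second}
|n\cdot(x'-x)|\leq\ell(c)^2+C\delta_W(c)\leq C|z-z'|^\gamma.
\end{equation}

The set $S$ is Borel and countably $(\Ha^j,j)$-rectifiable \cite[\S\S2.10.26, 3.2.31]{Fe69}. Let $B\subset S$ be a compact set of positive $\Ha^j$-measure lying on a $C^1$-graph, parametrized in suitable coordinates by $F(u)=(u,f(u))$, $u\in\R^j$. By exhaustion, it is enough to show that every such $B$ meets some $j$-dimensional $C^\gamma$-submanifold in a set of positive measure.

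Let $P:\Lambda\to\R^j$ assign to $(x,n)$ the first $j$ coordinates of $x$. By the coarea formula, $P$ has rank $j$ on a subset of $K\cap\pi_0^{-1}(B)$ of positive $\Ha^{d-1}$-measure. Hence there are a local $C^1$-parametrization
$$\Phi(u,v)=(x(u,v),n(u,v)),\quad(u,v)\in\R^j\times\R^{d-1-j},$$
of $\Lambda$ with $P\Phi(u,v)=u$, and a compact set $D$ of positive measure with $\Phi(D)\subset K\cap\pi_0^{-1}(B)$. On $D$, the map $\Phi$ is bi-Lipschitz and $x(u,v)=F(u)$. After shrinking $D$, we also have $\partial_ux(u,v)=DF(u)$ on $D$. So, by \eqref{Leg}, $n(u,v)$ lies in the $(d-j)$-dimensional normal space $N_u$ of the graph at $F(u)$.

For fixed $u$, the map $v\mapsto n(u,v)$ is bi-Lipschitz from the section $D_u$ into the unit sphere of $N_u$. The preimage of a proper subspace of $N_u$ is therefore an $\Le^{d-1-j}$-null set. Consequently, for almost every $(v_1,\dots,v_{d-j})\in(D_u)^{d-j}$ the vectors $n(u,v_i)$ form a basis of $N_u$. By Fubini's theorem we can fix $v_1,\dots,v_{d-j}$ and a compact set $A\subset\R^j$ of positive measure such that, for all $u\in A$, the points $(u,v_i)$ lie in $D$ and the vectors $n(u,v_i)$ form a basis of $N_u$. (For $j=d-1$ the variable $v$ is absent and a single normal is used.)

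Write the matrix with rows $n(u,v_i)$ as $(G(u),H(u))$, where $H(u)$ is square. It is Lipschitz in $u\in A$, has full rank, and satisfies $G+H\,Df=0$. Hence $H$ is invertible on the compact set $A$, and $Df=-H^{-1}G$ is Lipschitz on $A$. For $u,u'\in A$, the components of
$$H(u)\big(f(u')-f(u)-Df(u)(u'-u)\big)$$
are the numbers $n(u,v_i)\cdot(F(u')-F(u))$. By \eqref{second}, applied to $\Phi(u,v_i)$ and $\Phi(u',v_i)$, they are bounded by $C|u-u'|^\gamma$. Theorem~\ref{T-Wh} with $q=1$ shows that $f$ agrees with a $C^\gamma$-map on a subset of $A$ of positive measure.
\end{proof}

The principal curvatures of a Legendrian cycle are defined through the tangent planes of its carrier, see \cite[Theorem~2.2]{RZ15}. Over the strata they can now be identified with classical curvatures. We write $\nor\Sigma$ for the unit normal bundle of a submanifold $\Sigma$.

\begin{corollary}
Let $T$ be a Legendrian cycle and $1\leq j\leq d-1$. Then $\Ha^j$-almost all of $S_j$ is covered by countably many $j$-dimensional $C^2$-submanifolds $\Sigma$. For $\Ha^j$-almost all $x\in S_j\cap\Sigma$ and $\Ha^{d-1-j}$-almost all $n\in W_x$, we have $(x,n)\in\nor\Sigma$ and
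$$\Tan(W,(x,n))=\Tan(\nor\Sigma,(x,n)).$$
Thus $j$ of the principal curvatures of $T$ at $(x,n)$ are those of $\Sigma$ in direction $n$, and the others are infinite.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{T-Leg}. At almost every point $z=(x,n)$ of $W\cap\pi_0^{-1}(\Sigma)$ we have $\pi_0\Tan(W,z)\subset\Tan(\Sigma,x)$. Where equality holds, \eqref{Leg} gives $z\in\nor\Sigma$. Since $\nor\Sigma$ is a $(d-1)$-dimensional $C^1$-submanifold, its tangent planes agree with those of $W$ almost everywhere on the intersection. By the coarea formula, the exceptional null sets and the set where the inclusion is strict are negligible in almost every fibre.
\end{proof}

\section{Horizontal currents}  \label{S-CC}
Let $M$ be a connected smooth Riemannian manifold with distance $d_R$. Let $H$ be a smooth subbundle of $TM$ whose brackets of length at most $s$ span $TM$, where $s\geq2$. The Carnot--Carath\'eodory distance $d_H$ is the infimum of the lengths of curves tangent to $H$. On compact sets,
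\begin{equation} \label{ballbox}
d_R\leq d_H\leq Cd_R^{1/s},
\end{equation}
see \cite{NSW85}. A rectifiable current in $M$ is {\it horizontal} if $\Tan(W,z)\subset H_z$ almost everywhere on its carrier $W$. Null sets refer to the Riemannian Hausdorff measure.

\begin{theorem} \label{T-CC}
Let $T$ be a horizontal rectifiable $k$-current with boundary of order $1/s$, and let $\eps>0$. Then $T$ is carried by countably many compact sets on each of which $d_H\leq(1+\eps)d_R$. In particular, it is carried by countably many bi-Lipschitz images in $(M,d_H)$ of compact subsets of $\R^k$.
\end{theorem}

\begin{proof}
Choose $L>1$ with $L^2<1+\eps$. We may work in a compact part of a chart in which Riemannian and Euclidean norms and distances differ by a factor at most $L$, and in which $H$ has an orthonormal frame $X_1,\dots,X_h$. Apply Theorem~\ref{T-curves} with a number $\eps'>0$ and with pieces $K$ of small diameter. Let $c:[0,\ell]\to M$ join $z,z'\in K$ as in \eqref{goodcurve}, with Euclidean unit speed.

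Where $c(t)\in W$, we can write $c'(t)=\sum a_i(t)X_i(c(t))$ almost everywhere, by \eqref{tangent}. Elsewhere put $a(t)=0$. Then $|a|\leq L$. The solution of
$$\sigma'=\sum_ia_iX_i(\sigma),\quad\sigma(0)=z,$$
is a horizontal curve of length at most $L\ell$, and
$$|c(t)-\sigma(t)|\leq\delta_W(c)+C\int_0^t|c-\sigma|.$$
Gronwall's lemma gives $|z'-\sigma(\ell)|\leq C\delta_W(c)$. By \eqref{ballbox},
$$d_H(z,z')\leq L\ell+C\delta_W(c)^{1/s}\leq\big(L^2(1+\eps')+C(\eps')^{1/s}\big)\,d_R(z,z').$$
The constant $C$ does not depend on $\eps'$, so the assertion follows for small $\eps'$.
\end{proof}

The next statement was obtained for Heisenberg groups in \cite{Or24,FP25}.

\begin{corollary} \label{C-AK}
Let $M$ be complete. The identity of $M$ induces a mass preserving bijection from the compactly supported integral currents of $(M,d_H)$, in the sense of Ambrosio and Kirchheim \cite{AK00}, onto the compactly supported horizontal integral currents of $M$.
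\end{corollary}

\begin{proof}
Dimension $0$ is trivial, so let $k\geq1$. Compactly supported integral metric currents of $(M,d_R)$ are the classical ones, with the same mass \cite[\S\S9, 11]{AK00}. A compactly supported $d_H$-Lipschitz function is a uniform limit of smooth functions with bounded $d_H$-Lipschitz constants, by mollification in charts and Friedrichs' lemma \cite{GN98}. Hence a compactly supported metric current of $(M,d_H)$ is determined by its values on smooth functions, and the push-forward to $(M,d_R)$ is injective.

In a chart, the distance of $z'-z$ from $H_z$ is $O(d_H(z,z')^2)$. So a Lipschitz map from a subset of $\R^k$ to $(M,d_H)$ has horizontal derivative almost everywhere, and the push-forward of an integral current is horizontal.

Conversely, let $T$ be a horizontal integral $k$-current with compact support. Transferring it piece by piece by Theorem~\ref{T-CC}, we get an integer rectifiable metric current $\hat T$ of $(M,d_H)$ with push-forward $T$ and
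$$\bM(T)\leq\bM(\hat T)\leq(1+\eps)^k\bM(T).$$
By injectivity, $\hat T$ does not depend on $\eps$, so the masses agree.

The boundary $B=\partial T$ is also horizontal (cf.\ \cite{AM17}). Indeed, let $k\geq2$ and let the smooth $1$-form $\vartheta$ annihilate $H$. Then $T\llc\vartheta=0$, whence $B\llc\vartheta=T\llc d\vartheta$. The two sides are mutually singular measures, so both vanish. Thus $\hat B$ is defined as well. The identity
$$\hat T(1,f_1,\dots,f_k)=\hat B(f_1,\dots,f_k)$$
holds for smooth $f_i$, and extends to $d_H$-Lipschitz functions by the approximation above and the continuity of metric currents. Hence $\partial\hat T=\hat B$, and $\hat T$ is integral.
\end{proof}

\section{Sharpness of the exponents}  \label{S-ex}
The examples are quantitative versions of the Cantor set constructions in \cite{Ko77,AS94}. Fix $\alpha\in(0,1)$ and put $a_n:=(2^{-n}n^{-2})^{1/\alpha}$. Starting from $[0,1]$, remove at the $n$-th step a central open interval of length $a_n$ from each of the $2^{n-1}$ remaining intervals. Since
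\begin{equation} \label{gaps}
\sum_n2^{n-1}a_n\leq\sum_n2^{n-1}a_n^\alpha=\frac{\pi^2}{12}<1,
\end{equation}
this leaves a Cantor set $E$ of positive measure. Its points $t$ are coded by binary sequences $(t_n)$, and normalized Lebesgue measure on $E$ corresponds to Haar measure on $\{0,1\}^{\mathbb N}$. Let $t^{(n)}$ be obtained from $t$ by changing the $n$-th digit. Then $|t-t^{(n)}|\leq2^{1-n}$, and a gap of length $a_n$ separates the two points. By continuity of translation in $L^1$ of this group,
\begin{equation} \label{pairs}
\begin{gathered}
\text{every subset of $E$ of positive measure}\\
\text{contains a pair $t,t^{(n)}$ for each large $n$.}
\end{gathered}
\end{equation}
The Lipschitz function $f(t):=\Le^1([0,t]\setminus E)$ satisfies $f'=0$ almost everywhere on $E$, and $|f(t)-f(t^{(n)})|\geq a_n$. For every Lipschitz curve $c$ on $[0,1]$,
$$\partial(c_\#\cur{E})(\phi)=\phi(c(1))-\phi(c(0))-\sum_{\text{gaps }(a,b)}\big(\phi(c(b))-\phi(c(a))\big),$$
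so this boundary has order $\alpha$ by \eqref{gaps}.

\begin{example} \label{E1} \rm
{\it The bound $1/\alpha$ in Theorem~\ref{T-Gauss}.} Let
$$\Gamma:=\{(t,y,f(t),0,\dots,0):\,t\in E,\ y\in\R^{m-1}\}\subset\rd.$$
Its tangent plane is $\R^m\times\{0\}$ almost everywhere. With the constant $m$-vectors $\xi_i=e_1\wedge\dots\wedge e_m$, integration over $\Gamma\times\{(\xi_1,\dots,\xi_r)\}$ is an $r$-fold generalized Gauss graph of multiplicity one. It is the product of a current $c_\#\cur{E}$ with $\cur{\R^{m-1}}$, so its boundary has order $\alpha$.

We claim that $\Gamma$ meets every $m$-dimensional $C^\beta$-submanifold in a null set if $\beta>1/\alpha$. We may take $\beta$ non-integer. If the intersection had positive measure, the submanifold would be a graph over $\R^m$ near almost every common point, since the tangent planes agree there. By Fubini's theorem, $f$ would coincide with a $C^\beta$-function $g$ on a set $A\subset E$ of positive measure. Then $g'$, and successively all derivatives of $g$ up to order $\lfloor\beta\rfloor$, vanish almost everywhere on $A$. Taylor's formula gives $|f(t)-f(t')|\leq C|t-t'|^\beta$ on a subset of positive measure. By \eqref{pairs}, $a_n\leq C2^{-n\beta}$ for large $n$, which is false.
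\end{example}

\begin{example} \label{E2} \rm
{\it The bound $r+1$ in Theorem~\ref{T-Gauss}.} Extend $w(t):=\sum_nn^{-2}t_n$ from $E$ to a continuous function on $\R$, and let $\tilde f$ be an $(r+1)$-fold primitive of $w$. The submanifold
$$\tilde\Gamma:=\{(t,y,\tilde f(t),0,\dots,0):\,t\in\R,\ y\in\R^{m-1}\}$$
is of class $C^{r+1}$, and its $r$-fold Gauss graph has no boundary. Suppose that $\tilde\Gamma$ were $C^\beta$-rectifiable for some $\beta>r+1$. As before, $\tilde f$ would coincide with a $C^\beta$-function on a subset of $E$ of positive measure. Their derivatives of order $r+1$ agree almost everywhere on this set, so $w$ would be H\"older continuous on a subset of positive measure. This contradicts \eqref{pairs}, because $|w(t)-w(t^{(n)})|=n^{-2}$.
\end{example}

For $m=j$, the sets $\Gamma\times(\{0\}\times S^{d-1-j})$ and $\nor\tilde\Gamma$ carry Legendrian currents with boundary of order $\alpha$, whose strata $S_j$ are $\Gamma$ and $\tilde\Gamma$. Hence the exponent in Theorem~\ref{T-Leg} is optimal for every $j$.

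\begin{example} \rm
{\it The order $1/s$ in Theorem~\ref{T-CC}.} In any Carnot group of step $s\geq2$, take nonzero vectors $X$ in the first layer and $X'$ in the last one, and let $\alpha>1/s$. Put $c(t):=\exp(tX+f(t)X')$. Since $X'$ is central and $f'=0$ almost everywhere on $E$, the current $c_\#\cur{E}$ is horizontal. Its boundary has order $\alpha$. By homogeneity of $d_H$,
$$\frac{d_H(c(t),c(t^{(n)}))}{d_R(c(t),c(t^{(n)}))}\geq C^{-1}2^na_n^{1/s}\to\infty.$$
By \eqref{pairs}, the two distances are not comparable on any part of the carrier of positive measure.
\end{example}

\end{document}
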